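\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Westervelt equation]{Fixed angle scattering and backscattering for the Westervelt equation and recovery of the medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that plane waves sent from a single direction, and recorded on an arbitrarily small open set, determine the sound speed, the density and the nonlinearity in the non-diffusive Westervelt equation, within a residual set of media. The same holds for backscattering data. No smallness or geometric condition is imposed on the medium. The proof uses the static part of the pressure as a spectral parameter. We also show that waves of large amplitude determine a general, not necessarily analytic, equation of state.
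\end{abstract}
\maketitle

\section{Introduction}

Sound of finite amplitude in an inhomogeneous lossless fluid is described by the Westervelt equation
\begin{equation}\label{W}
\kappa\,\p_t^2p-\nabla\cdot(\gamma\nabla p)-\alpha\,\p_t^2p^2=0,\qquad t\in\R,\quad x\in\R^n,\quad n\ge2.
\end{equation}
Here $p$ is the acoustic pressure, $1/\gamma(x)$ is the density, $c=\sqrt{\gamma/\kappa}$ is the sound speed, and $\alpha(x)$ is the nonlinearity. We call $(\kappa,\gamma,\alpha)$ a \emph{medium} if the three functions are smooth, $\kappa>0$, $\gamma>0$, $0\le\alpha\not\equiv0$, and $(\kappa,\gamma,\alpha)=(1,1,0)$ outside a fixed ball $B=B(0,R)$. The rays may have conjugate points or be trapped, and the set where $\alpha>0$ may be very small.

Eptaminitakis and Stefanov \cite{ES} showed, for $\kappa=\gamma=1$ and $n=2,3$, that a weakly nonlinear wave packet crossing $B$ acquires a tilt proportional to the X-ray transform of $\alpha$. Their reconstruction needs waves from a continuum of directions, receivers on the far side of the object, and a known linear medium. In ultrasound one typically has access to one side only, and the sound speed is itself unknown. We take all three coefficients to be unknown and consider two classical small sets of data. In the \emph{fixed angle} problem, all incident waves are plane waves with the same direction. In the \emph{backscattering} problem the direction varies, but only the echo returning to the source is recorded. We prove that each of these data sets determines a generic medium among the generic ones. If the object is immersed in a known nonlinear fluid, fixed angle data determine a generic medium among all media.

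For linear equations these are old problems, and as far as we know both are open. For potentials, there are local results near generic potentials and results for generic pairs \cite{ER,Ste}, uniqueness under an angular control condition \cite{RU}, and uniqueness from two opposite directions \cite{RS}. For the principal part less is known: backscattering determines a speed close to a constant \cite{SU97}, and finitely many plane waves distinguish the Euclidean metric from the others \cite{ORS}. We know of no result saying that either data set is injective on a residual set of speeds. So the nonlinearity solves a problem which is unsolved without it, as it does in the work of Kurylev, Lassas and Uhlmann \cite{KLU}.

The idea is as follows. Constants solve \eqref{W} in every medium, and a slowly varying plane wave looks like a constant on $B$. Over a static pressure $\lambda$, a weak wave sees $\kappa-2\lambda\alpha$ in place of $\kappa$. After a Laplace transform in time, the data therefore contain the response of
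\[
-\nabla\cdot\gamma\nabla+s^2\kappa-\mu\alpha,\qquad \mu=2\lambda s^2,
\]
to a plane wave. In the frequency, this family has continuous spectrum of infinite multiplicity. In the parameter $\mu$, its spectrum is \emph{discrete}. The residue at a simple eigenvalue is a symmetric kernel of rank one, so one row, or the diagonal, determines all of it. Summing over the eigenvalues, we obtain the $\mu$ derivative of the whole scattering matrix. That derivative is the scattering matrix times a positive operator, up to a constant, and the polar decomposition returns the scattering matrix itself.

Uniqueness for the Westervelt equation and related models has been proved from families of sources that are arbitrary in space, see \cite{AUZ,UZ,AP,QXYZ}. With one or a few sources, uniqueness for the linearized inverse problem in a bounded domain is proved in \cite{KR21,KR23,RK}. Several of our tools are borrowed. Reading spectral data from the poles of the response to one input is classical in bounded domains \cite{Pie}, and poles and residues are also used in \cite{KR23}. The genericity argument follows Albert \cite{Alb} and Uhlenbeck \cite{Uhl}. The factorization \eqref{SH} is an analog of the Wigner--Smith time delay formula \cite{Smi}. Linearization at constant solutions is standard for quasilinear elliptic problems \cite{Sun}, and slow deformation along steady states is used in control theory \cite{CT}. What appears to be new is that the nonlinearity supplies a discrete spectrum to a scattering problem, and that the resulting data determine the scattering matrix.

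Varying the ambient pressure and observing the change of the sound speed is the classical thermodynamic method for measuring the nonlinearity of a homogeneous fluid \cite{Bey}. In the last section we show that a slow wave of large amplitude does create such a static pressure. This lets us recover a general equation of state, of which higher order linearization sees only the Taylor series at $p=0$. For semilinear wave equations, a general nonlinearity was recovered in \cite{SBS}.

\section{Main results}\label{sec_main}

Fix $\omega\in\Sp$ and a waveform $f\in C_0^\infty(\R)$. For every $T$ and all small enough $\eps$, equation \eqref{W} has a unique smooth solution for $t\le T$ with
\begin{equation}\label{inc}
p=\eps f(t-x\cdot\omega)\qquad\text{for }t\ll0.
\end{equation}
The scattered wave $p^{\rm sc}=p-\eps f(t-x\cdot\omega)$ has compact support in $x$ for each $t$. Let $V\subset\R^n\setminus\overline B$ and $\Gamma\subset\Sp$ be non-empty open sets.

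Two media have the same \emph{fixed angle data} in the direction $\omega$ if, for all $f$ and $T$, their solutions agree on $(-\infty,T]\times V$ when $\eps$ is small enough. The set $V$ may lie on the side of the source. They have the same \emph{backscattering data} if the same is true, for each $\omega\in\Gamma$, of the function
\begin{equation}\label{back}
t\longmapsto\int_{x\cdot\omega=-R}p^{\rm sc}(t,x)\,dS(x).
\end{equation}
This is the signal recorded by the flat transducer which emitted the wave.

For $s>0$, set $P_s=-\nabla\cdot\gamma\nabla+s^2\kappa$ and consider the eigenvalue problem\begin{equation}\label{eig}
P_s\psi=\mu\alpha\psi,\qquad 0\ne\psi\in H^2(\R^n).
\end{equation}
Its eigenvalues are positive, have finite multiplicity, and tend to infinity. If $v\in H^2(\R^n)$ and $(s^2-\Delta)v$ is supported in $\overline B$, as is the case for an eigenfunction, we set
\begin{equation}\label{far}
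v^\infty(\theta)=\int e^{-s\theta\cdot y}(s^2-\Delta)v(y)\,dy,\qquad\theta\in\Sp.
\end{equation}
Up to a constant, this is the far field pattern of $v$ in the direction $-\theta$.

We call a medium \emph{$\omega$-regular} if there is one $s>0$ such that $\psi^\infty(\omega)\ne0$ for every eigenfunction $\psi$ of \eqref{eig}. All eigenvalues are then simple. Conversely, if all eigenvalues are simple for some $s$, the medium is $\omega$-regular for almost every $\omega$, because each $\psi^\infty$ is real analytic and not identically zero (Lemma~\ref{lem_far}). We call such a medium \emph{regular}.

\begin{theorem}\label{thm1}
Let two media have the same fixed angle data in one direction $\omega$.
\begin{itemize}
\item[(a)] If both are $\omega$-regular, they are equal.
\item[(b)] Assume that they coincide outside a bounded open set $\Omega$, and that $\alpha>0$ on $\p\Omega$. If one of them is $\omega$-regular, they are equal.
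\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Two regular media with the same backscattering data are equal.
\end{theorem}

Regularity is generic, and it can be achieved by changing $\kappa$ in any given ball.

\begin{theorem}\label{thm3}
Fix $\omega\in\Sp$. The $\omega$-regular media form a residual subset of the space of all media, in the $C^\infty$ topology. Moreover, for every medium and every ball $W\subset B$, the medium $(\kappa+b,\gamma,\alpha)$ is $\omega$-regular for all $b$ in a residual subset of
\begin{equation}\label{bW}
\{b\in C^\infty(\R^n):\ \supp b\subset\overline W,\ \kappa+b>0\}.
\end{equation}
\end{theorem}

Taking $W$ outside $\Omega$ gives a statement with no hypothesis on the unknown object. One places a generic, arbitrarily weak, known scatterer in the surrounding fluid.

\begin{corollary}
Let $(\kappa,\gamma,\alpha)$ be any medium with $\alpha>0$ on $\p\Omega$, let $W\subset B\setminus\overline\Omega$ be a ball, and fix $\omega$. For $b$ in a residual subset of \eqref{bW}, the fixed angle data of $(\kappa+b,\gamma,\alpha)$ determine it among all media which agree with it outside $\Omega$.
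\end{corollary}

\begin{remark}
A medium invariant under a reflection fixing $\omega$ is not $\omega$-regular, since it has odd eigenfunctions. We do not know whether Theorems~\ref{thm1} and \ref{thm2} hold with no regularity assumption. Their proofs use all times, all orders in $\eps$, and analytic continuation. We make no claim about stability.
\end{remark}

Our last result concerns the equation
\begin{equation}\label{WF}
\p_t^2F(x,p)=\Delta p,
\end{equation}
where $F\in C^\infty(\R^n\times\R)$, $F(x,0)=0$, and $F(x,p)=p$ for $x\notin B$. We assume that $\p_pF>0$ on $\R^n\times I$, with $I\ni0$ an open interval. The incident waves are now
\begin{equation}\label{inc2}
f(t-x\cdot\omega)+g(t-x\cdot\theta),\qquad\theta\in\Sp,
\end{equation}
with $\omega$ fixed, and with $f$, $g$ smooth and vanishing for large negative arguments. They are not assumed to be small.

\begin{theorem}\label{thm4}
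Let $F_1$, $F_2$ be as above. Assume that, whenever both equations have smooth solutions for $t\le T$ with the same incident wave \eqref{inc2} and with values in $I$ on $\overline B$, those solutions agree on $(-\infty,T]\times V$. Then $F_1=F_2$ on $\R^n\times I$.
\end{theorem}

Small waves cannot give this conclusion, since they do not distinguish two laws which agree near $p=0$.

\section{The static pressure}\label{sec_static}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and $e_{s,\omega}=e^{-s\omega\cdot x}$. Let $u_s(\cdot,\omega)$ be the unique solution of $P_su=0$ with $u-e_{s,\omega}\in H^2(\R^n)$. For small $|\mu|$, the function
\begin{equation}\label{Neu}
u_{s,\mu}(\cdot,\omega)=\sum_{m\ge0}\mu^m(P_s^{-1}\alpha)^mu_s(\cdot,\omega)
\end{equation}
is the unique solution of $(P_s-\mu\alpha)u=0$ with $u-e_{s,\omega}\in H^2(\R^n)$. Its scattering amplitude is
\[
a_{s,\mu}(\theta,\omega)=\big(u_{s,\mu}(\cdot,\omega)-e_{s,\omega}\big)^\infty(\theta).
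\]

\begin{proposition}\label{pr_data}
For every $s>0$ and all small $|\mu|$, the fixed angle data in the direction $\omega$ determine $u_{s,\mu}(\cdot,\omega)|_V$, and the backscattering data determine $a_{s,\mu}(\omega,\omega)$ for $\omega\in\Gamma$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Expansion in the amplitude}
Let $L=\kappa\p_t^2-\nabla\cdot\gamma\nabla$. Let $p_1$ solve $Lp_1=0$ with $p_1=f(t-x\cdot\omega)$ for $t\ll0$, and define $p_m$, $m\ge2$, by
\begin{equation}\label{rec}
Lp_m=\alpha\,\p_t^2\sum_{i=1}^{m-1}p_ip_{m-i},\qquad p_m=0\quad\text{for }t\ll0.
\end{equation}
The sum $\sum_{m\le N}\eps^mp_m$ solves \eqref{W} up to $O(\eps^{N+1})$. By the standard energy estimates for quasilinear wave equations \cite[Ch.~VI]{Hor}, it differs from $p$ by $O(\eps^{N+1})$ in $C^\infty$ for $t\le T$. So the fixed angle data determine every $p_m$ on $\R\times V$.

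Next, $\Box p=\Box p^{\rm sc}$ is supported in $\overline B$, where $\Box=\p_t^2-\Delta$. Integrating over the planes normal to $\omega$ and solving a one dimensional wave equation, we find that the derivative of \eqref{back} is $\frac12\int(\Box p)(t-R-y\cdot\omega,y)\,dy$. So the backscattering data determine
\begin{equation}\label{backm}
\int(\Box p_m)(t-y\cdot\omega,y)\,dy,\qquad t\in\R,\quad m\ge1.
\end{equation}

\subsection{Exponential waveforms}\label{sec_exp}
For $\delta>0$, let $\mathcal X$ be the Fr\'echet space of functions $w$ with
\[
\sup_{t\le T}e^{-\delta t}\|\p_t^jw(t)\|_{H^k(\R^n)}<\infty\qquad\text{for all }j,k,T.
\]
By the energy estimate, applied to the time derivatives, and elliptic regularity, $L$ has a continuous inverse on $\mathcal X$. Therefore $p_1-f(t-x\cdot\omega)$ and $p_m$, $m\ge2$, are defined in $\mathcal X$ for every smooth $f$ with
\[
\sup_{\tau\le T}e^{-\delta\tau}|f^{(j)}(\tau)|<\infty\qquad\text{for all }j,T,
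\]
and they depend continuously on $f$ in these seminorms. Take
\[
f(\tau)=\eta\,e^{s\tau}+\lambda\,e^{\sigma\tau},\qquad s,\sigma>\delta.
\]
This $f$ is a limit of functions in $C_0^\infty(\R)$. Hence the data determine $p_m$ on $\R\times V$, respectively \eqref{backm}, for this $f$ as well.

Each $p_m$ is a homogeneous polynomial of degree $m$ in $(\eta,\lambda)$. By uniqueness in $\mathcal X$, the coefficient of $\lambda^m$ in $p_m$ is $e^{m\sigma t}b_m(x)$, and that of $\eta\lambda^m$ in $p_{m+1}$ is $e^{(s+m\sigma)t}w_m(x)$. Here $b_1=u_\sigma$, $w_0=u_s$, and the remaining functions are the $H^2$ solutions of
\begin{align}
P_{m\sigma}b_m&=(m\sigma)^2\alpha\sum_{i=1}^{m-1}b_ib_{m-i},&&m\ge2,\label{bm}\\
P_{s+m\sigma}w_m&=2(s+m\sigma)^2\alpha\sum_{i=1}^{m}b_iw_{m-i},&&m\ge1.\label{wm}
\end{align}
Thus the fixed angle data determine $w_m|_V$, and the backscattering data determine
\begin{equation}\label{backw}
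\int e^{-(s+m\sigma)\omega\cdot y}\big((s+m\sigma)^2-\Delta\big)w_m(y)\,dy.
\end{equation}

\subsection{The limit $\sigma\to0$}
We use the elementary inequality
\begin{equation}\label{loc}
\|v\|_{L^2(B(0,r))}^2\le4r\|v\|\,\|\nabla v\|,\qquad v\in H^1(\R^n),
\end{equation}
which follows by integrating $\p_1(v^2)$ along lines. Suppose that $v\in H^2$ and
\begin{equation}\label{low}
P_\sigma v=\sigma^2g_0+\sigma\nabla\cdot g_1,
\end{equation}
where $g_0$, $g_1$ are supported in $\overline B$ and bounded in $C^\infty$ as $\sigma\to0$. Pairing with $v$ gives $\|\nabla v\|\le C\sigma$ and $\|v\|\le C$. By \eqref{loc} and interior elliptic regularity, $v\to0$ in $C^\infty(\overline B)$.

The function $v=u_\sigma-e_{\sigma,\omega}$ satisfies \eqref{low}, because
\[
P_\sigma v=\nabla\cdot\big((\gamma-1)\nabla e_{\sigma,\omega}\big)-\sigma^2(\kappa-1)e_{\sigma,\omega}.
\]
So $b_1\to1$ in $C^\infty(\overline B)$. By \eqref{bm} and induction, $b_m\to0$ in $C^\infty(\overline B)$ for $m\ge2$. Then \eqref{wm} gives, again by induction,
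\[
w_m\to(2s^2)^m(P_s^{-1}\alpha)^mu_s\quad\text{in }H^2(\R^n),\qquad m\ge1.
\]
Passing to the limit in $w_m|_V$, respectively in \eqref{backw}, we obtain all Taylor coefficients in $\mu$ of $u_{s,\mu}(\cdot,\omega)|_V$, respectively of $a_{s,\mu}(\omega,\omega)$. This proves Proposition~\ref{pr_data}.

\section{The eigenvalue problem}\label{sec_eig}

\subsection{Far fields}
We use the unique continuation principle throughout: a non-trivial solution of $(P_s-\mu\alpha)u=0$ in $\R^n$ cannot vanish on a non-empty open set.

\begin{lemma}\label{lem_far}
Let $v\in H^2(\R^n)$, with $(s^2-\Delta)v$ supported in $\overline B$.
\begin{itemize}
\item[(a)] The function $v^\infty$ is real analytic on $\Sp$, and it is determined by $v|_V$. If $v^\infty\equiv0$, then $v=0$ outside $\overline B$. In particular, $\psi^\infty\not\equiv0$ for every eigenfunction $\psi$.
\item[(b)] If $(P_s-\mu\alpha)u=0$ and $u-e_{s,\theta}\in H^2(\R^n)$, then
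\begin{equation}\label{recip}
v^\infty(\theta)=\int u\,(P_s-\mu\alpha)v\,dx.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Analyticity is clear from \eqref{far}. Green's formula expresses $v^\infty$ through the values of $v$ on $\R^n\setminus\overline B$. That set is connected and $v$ is real analytic there, so $v|_V$ determines $v^\infty$. Now let $v^\infty\equiv0$. By the Funk--Hecke formula, $(s^2-\Delta)v$ is orthogonal to all entire solutions of $(s^2-\Delta)w=0$ with separated variables in polar coordinates. It is therefore orthogonal to the decaying fundamental solution with pole at any $x\notin\overline B$, which means that $v(x)=0$.

(b) Write $P_s-\mu\alpha=s^2-\Delta+Q$. The operator $Q$ is formally symmetric, with coefficients supported in $\overline B$, and $(P_s-\mu\alpha)(u-e_{s,\theta})=-Qe_{s,\theta}$. Splitting $u=e_{s,\theta}+(u-e_{s,\theta})$, we see that the right-hand side of \eqref{recip} equals
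\[
v^\infty(\theta)+\int e_{s,\theta}\,Qv\,dx-\int v\,Qe_{s,\theta}\,dx=v^\infty(\theta).\qedhere
\]
\end{proof}

\subsection{Eigenfunction expansions}
Let $L^2_\alpha=L^2(\R^n,\alpha\,dx)$, with inner product $(\cdot,\cdot)_\alpha$. The operator $K_s=P_s^{-1}\alpha$ is bounded from $L^2_\alpha$ to $H^2(\R^n)$. On $L^2_\alpha$ it is compact, self-adjoint, positive and injective. Hence $L^2_\alpha$ has an orthonormal basis of real eigenfunctions $\psi_j$ of \eqref{eig}, with $K_s\psi_j=\mu_j^{-1}\psi_j$ and $0<\mu_1\le\mu_2\le\dots\to\infty$. By \eqref{recip} with $\mu=0$,
\begin{equation}\label{coef}
\psi_j^\infty(\omega)=\mu_j\,\big(u_s(\cdot,\omega),\psi_j\big)_\alpha.
\end{equation}
Since $u_{s,\mu}=u_s+\mu K_su_{s,\mu}$, it follows that
\begin{equation}\label{expL2}
u_{s,\mu}(\cdot,\omega)=\sum_j\frac{\psi_j^\infty(\omega)}{\mu_j-\mu}\,\psi_j\qquad\text{in }L^2_\alpha.
\end{equation}
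Applying $\mu K_s$, we get
\begin{align}
u_{s,\mu}(\cdot,\omega)-u_s(\cdot,\omega)&=\sum_j\Big(\frac1{\mu_j-\mu}-\frac1{\mu_j}\Big)\psi_j^\infty(\omega)\,\psi_j\qquad\text{in }H^2(\R^n),\label{expu}\\
a_{s,\mu}(\theta,\omega)-a_{s,0}(\theta,\omega)&=\sum_j\Big(\frac1{\mu_j-\mu}-\frac1{\mu_j}\Big)\psi_j^\infty(\omega)\,\psi_j^\infty(\theta).\label{expa}
\end{align}
These formulas continue $u_{s,\mu}$ and $a_{s,\mu}$ meromorphically to $\mu\in\mathbb C$, and $u_{s,\mu}$ still solves $(P_s-\mu\alpha)u=0$. The data in Proposition~\ref{pr_data} determine the continuations. By \eqref{expL2} and Parseval's identity,
\begin{equation}\label{pars}
\int\alpha\,u_{s,\mu}(x,\theta)\,u_{s,\mu}(x,\omega)\,dx=\sum_j\frac{\psi_j^\infty(\theta)\,\psi_j^\infty(\omega)}{(\mu_j-\mu)^2},\qquad\mu\le0.
\end{equation}

\subsection{Dependence on $s$}

\begin{lemma}\label{lem_s}
If a medium is $\omega$-regular, then for all but countably many $s>0$, every eigenfunction of \eqref{eig} satisfies $\psi^\infty(\omega)\ne0$.
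\end{lemma}

\begin{proof}
Let $s_0$ be the value in the definition of $\omega$-regularity. The family $K_s$ is real analytic in $s>0$. By Rellich's theorem \cite[Ch.~VII]{Kat}, near each $s$ its positive eigenvalues and their orthonormal eigenvectors split into analytic branches. For $g\in L^2_\alpha$,
\[
0\le-(\p_sK_sg,g)_\alpha=2s\int\kappa|K_sg|^2\,dx\le\frac2s\,(K_sg,g)_\alpha.
\]
So each branch satisfies $0\le\mu'(s)\le2\mu(s)/s$. It stays in a compact subset of $(0,\infty)$ on compact intervals of $s$, and therefore continues analytically to all $s>0$. Every branch thus passes through a simple eigenvalue at $s_0$, and the branches starting at $s_0$ exhaust the spectrum for every $s$, with multiplicity. Two of them differ at $s_0$, so they meet only on a discrete set. Along each of them, \eqref{coef} is analytic in $s$ and non-zero at $s_0$, so its zeros are discrete. We discard the union of these countably many discrete sets.
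\end{proof}

\section{The Inverse Problem. Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The spectral data determine the medium}\label{sec_spec}
We recall two results from scattering theory. Let $n\ge2$, $k>0$, and let $q\in C_0^\infty(\R^n)$ be real. Let $v(\cdot,\omega)$ solve $(-\Delta+q-k^2)v=0$ with $v-e^{\ii kx\cdot\omega}$ outgoing, and set $v_g=\int v(\cdot,\omega)g(\omega)\,d\omega$.

\begin{itemize}
\item[(S1)] For $g\in C^\infty(\Sp)$, as $r\to\infty$,
\[
v_g(r\theta)=\Big(\frac{2\pi}{kr}\Big)^{\frac{n-1}2}\Big(e^{-\ii kr+\ii\pi\frac{n-1}4}g(-\theta)+e^{\ii kr-\ii\pi\frac{n-1}4}(Sg)(\theta)+o(1)\Big),
\]
and $v_g$ is the only solution having an expansion of this form with the given incoming term. The scattering matrix $S$ is unitary on $L^2(\Sp)$, and $S-\mathrm{Id}$ has a smooth kernel \cite{Mel}.
\item[(S2)] The scattering matrix at one $k>0$ determines $q$. See \cite{SU87,Nac,Nov} for $n\ge3$, and \cite{Buk,GST} for $n=2$.
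\end{itemize}

\begin{proposition}\label{pr_spec}
Assume that for uncountably many $s>0$, two media have the same eigenvalues $\mu_j$, and eigenbases with the same functions $\psi_j^\infty$, up to signs. Then they are equal.
\end{proposition}

\begin{proof}
Fix a static pressure $\lambda\le0$ and put $\mu=2\lambda s^2$. Then
\[
P_s-\mu\alpha=-\nabla\cdot\gamma\nabla+s^2\kappa_\lambda,\qquad\kappa_\lambda:=\kappa-2\lambda\alpha>0.
\]
The function $v=\gamma^{1/2}u_{s,\mu}$ solves $(-\Delta+s^2+q)v=0$, where
\begin{equation}\label{q}
q=\gamma^{-1/2}\Delta\gamma^{1/2}+s^2(\kappa_\lambda/\gamma-1)\in C_0^\infty(\R^n).
\end{equation}
The Lippmann--Schwinger equation for $v$ is uniquely solvable when $\Re s\ge0$, $s\ne0$. For $\Re s>0$ this follows by integration by parts, and for imaginary $s$ from Rellich's uniqueness theorem and unique continuation. Hence
\[
\beta(s;\theta,\omega):=\int\alpha\,u_{s,2\lambda s^2}(x,\theta)\,u_{s,2\lambda s^2}(x,\omega)\,dx
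\]
is holomorphic in $\Re s>0$ and continuous up to $s=-\ii k$, $k>0$. By \eqref{pars}, it is the same for the two media for uncountably many $s>0$. It is therefore the same at $s=-\ii k$.

We show that $\beta(-\ii k;\cdot,\cdot)$ determines the scattering matrix $S$ of the real potential \eqref{q} with $s=-\ii k$. In the notation of (S1), define bounded operators $M$ and $H$ on $L^2(\Sp)$ by
\[
(Mg)(\theta)=\int\beta(-\ii k;-\theta,\omega)\,g(\omega)\,d\omega,\qquad
\langle Hg,g'\rangle=\int\frac\alpha\gamma\,v_g\,\overline{v_{g'}}\,dx.
\]
Let $g'$ be smooth. Since $q$ is real, $\overline{v_{g'}}$ is a solution too. Comparing the incoming terms in (S1) gives $\overline{v_{g'}}=v_{g^*}$, where $g^*(\theta)=\overline{(Sg')(-\theta)}$. Therefore
\[
\langle Mg,Sg'\rangle=\int\frac\alpha\gamma\,v_g(x)\Big(\int v(x,-\theta)\,\overline{(Sg')(\theta)}\,d\theta\Big)dx=\langle Hg,g'\rangle.
\]
As $S$ is unitary, this says that
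\begin{equation}\label{SH}
M=SH.
\end{equation}
The operator $H$ is non-negative. It is also injective. Indeed, if $Hg=0$, then $v_g$ vanishes on the open set $\{\alpha>0\}$, hence everywhere. By the Lippmann--Schwinger equation, $\int e^{\ii kx\cdot\omega}g(\omega)\,d\omega\equiv0$, so $g=0$. Thus \eqref{SH} is the polar decomposition of $M$. We recover $H=(M^*M)^{1/2}$, and then $S$ on the range of $H$, which is dense.

By (S2), the potentials \eqref{q} of the two media agree for all $s=-\ii k$ and all $\lambda\le0$. Varying $k$ and $\lambda$, we see that $\kappa/\gamma$, $\alpha/\gamma$ and $q_0:=\gamma^{-1/2}\Delta\gamma^{1/2}$ agree. The difference of the two functions $\gamma^{1/2}$ solves $\Delta w=q_0w$ and has compact support, so it vanishes. Hence $\gamma$, $\kappa$ and $\alpha$ agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(a)}\label{sec_1a}
By Lemma~\ref{lem_s}, for all but countably many $s$, both media have simple eigenvalues with $\psi_j^\infty(\omega)\ne0$. Fix such an $s$. By Proposition~\ref{pr_data}, the meromorphic functions $\mu\mapsto u_{s,\mu}(\cdot,\omega)|_V$ agree. By \eqref{expu}, the residue at $\mu_j$ is $-\psi_j^\infty(\omega)\psi_j|_V$, which is not zero. So the eigenvalues agree, and by Lemma~\ref{lem_far}(a), so do the functions
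\[
r_j(\theta)=\psi_j^\infty(\omega)\,\psi_j^\infty(\theta).
\]
Now $r_j(\omega)>0$ and $\psi_j^\infty=\pm r_j/\sqrt{r_j(\omega)}$. Proposition~\ref{pr_spec} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}
By Lemma~\ref{lem_s}, for all but countably many $s$, both media have simple eigenvalues. Fix such an $s$. For $\omega\in\Gamma$, the meromorphic functions $\mu\mapsto a_{s,\mu}(\omega,\omega)$ agree. By \eqref{expa}, the residue at $\mu_j$ is $-\psi_j^\infty(\omega)^2$. By Lemma~\ref{lem_far}(a), it is non-zero for some $\omega\in\Gamma$. So the eigenvalues agree, and the squares of the two functions $\psi_j^\infty$ agree on $\Gamma$. These functions are real analytic on the connected manifold $\Sp$, hence equal up to sign. We apply Proposition~\ref{pr_spec}. \qed

\subsection{Proof of Theorem \ref{thm1}(b)}
We label the media by $1$ and $2$. Let the first one be $\omega$-regular, and fix the corresponding $s$. By part (a), it is enough to show that the second one is $\omega$-regular too.

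Choose the eigenbasis $\psi_j$ of the second medium so that each eigenspace contains at most one basis element with $\psi_j^\infty(\omega)\ne0$. Let $J=\{j:\psi_j^\infty(\omega)=0\}$. We have to show that $J$ is empty. The residue argument of Section~\ref{sec_1a} shows that the pairs $(\mu_j,\psi_j^\infty)$ with $j\notin J$ are exactly the spectral data of the first medium, up to signs. By \eqref{expa}, for every $\theta$,
\[
d(\mu):=a^{(2)}_{s,\mu}(\theta,\theta)-a^{(1)}_{s,\mu}(\theta,\theta)=d(0)+\sum_{j\in J}\Big(\frac1{\mu_j-\mu}-\frac1{\mu_j}\Big)\psi_j^\infty(\theta)^2.
\]
Suppose that $j\in J$, and choose $\theta$ with $\psi_j^\infty(\theta)\ne0$. All terms of the sum are non-decreasing in $\mu<0$. So, with some $c_0>0$,
\begin{equation}\label{lower}
d(\mu)-d(2\mu)\ge\Big(\frac1{\mu_j-\mu}-\frac1{\mu_j-2\mu}\Big)\psi_j^\infty(\theta)^2\ge\frac{c_0}{|\mu|},\qquad\mu\le-1.
\end{equation}

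On the other hand, let $u^{(i)}=u^{(i)}_{s,\mu}(\cdot,\theta)$. Formula \eqref{recip} for the first medium, with $v=u^{(2)}-u^{(1)}$, gives
\begin{multline}\label{diff}
d(\mu)=\int_\Omega(\gamma_1-\gamma_2)\nabla u^{(1)}\cdot\nabla u^{(2)}\,dx\\
+\int_\Omega\big(s^2(\kappa_1-\kappa_2)-\mu(\alpha_1-\alpha_2)\big)u^{(1)}u^{(2)}\,dx.
\end{multline}
We claim that $u^{(1)}$ and $u^{(2)}$ are $O(|\mu|^{-\infty})$ in $H^1(\Omega)$ as $\mu\to-\infty$. Drop the label of the medium. Let $\Omega_r=\{\dist(\cdot,\Omega)<r\}$, and take $r_0$ so small that $\alpha$ has a positive lower bound on $\Omega_{r_0}\setminus\Omega$. For $0<r<r'\le r_0$, let $\chi\in C_0^\infty(\Omega_{r'})$ equal $1$ on $\Omega_r$. Pairing the equation for $u$ with $\chi^2u$, we get
\[
\int\Big(\gamma|\nabla(\chi u)|^2+(s^2\kappa+|\mu|\alpha)\chi^2u^2\Big)dx=\int\gamma|\nabla\chi|^2u^2\,dx.
\]
Therefore
\[
\|u\|_{H^1(\Omega_r)}^2+|\mu|\int_{\Omega_r}\alpha u^2\,dx\le C_{r,r'}\int_{\Omega_{r'}}\alpha u^2\,dx.
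\]
By \eqref{expL2}, $u$ is bounded in $L^2_\alpha$ for $\mu\le0$. Iterating over any finite number of nested sets $\Omega_r$ proves the claim. Then \eqref{diff} gives $d(\mu)=O(|\mu|^{-\infty})$, which contradicts \eqref{lower}. So $J$ is empty. \qed

\section{Generic media. Proof of Theorem \ref{thm3}}

Fix $s>0$. For $m\ge1$, let $\mathcal O_m$ be the set of media for which $\mu_1<\dots<\mu_{m+1}$ and $\psi_j^\infty(\omega)\ne0$ for $j\le m$. Let $\mathcal O_0$ be the set of all media. A medium in $\bigcap_m\mathcal O_m$ is $\omega$-regular. Each $\mathcal O_m$ is open, by \eqref{coef} and because the compact operator $\sqrt\alpha\,P_s^{-1}\sqrt\alpha$ on $L^2(B)$, whose non-zero eigenvalues are the $1/\mu_j$, depends continuously on the medium in norm.

The space of all media and the set \eqref{bW} are Baire spaces. So both statements follow if we show that a medium in $\mathcal O_{m-1}$ can be moved into $\mathcal O_m$ by adding to $\kappa$ an arbitrarily small function in $C_0^\infty(W)$. We use perturbations $\kappa+\eps b$, $b\in C_0^\infty(W)$, which stay in $\mathcal O_{m-1}$ for small $\eps$. By unique continuation, the product of two non-trivial solutions of $(P_s-\mu_m\alpha)u=0$ cannot vanish identically on $W$.

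\subsection{Removing multiplicity}
Suppose that $\mu_m$ is multiple, and let $\psi$, $\psi'$ be orthonormal eigenfunctions for it. To first order in $\eps$, the eigenvalue splits according to the symmetric form $s^2\int b\,\varphi\varphi'\,dx$ on the eigenspace \cite[Ch.~VII]{Kat}. Choose $b$ with $\int b\,\psi\psi'\,dx\ne0$. The form is then not a multiple of the inner product, and the multiplicity of $\mu_m$ drops for small $\eps\ne0$. After finitely many such steps, $\mu_m$ is simple.

\subsection{Making the far field non-zero}
Suppose that $\mu_m$ is simple and $\psi_m^\infty(\omega)=0$. The $m$-th terms in \eqref{expL2} and \eqref{expu} vanish, so we may set $\mu=\mu_m$ there. We obtain a function $u$ with
\[
(P_s-\mu_m\alpha)u=0,\qquad u-e_{s,\omega}\in H^2(\R^n),\qquad\int\alpha u\psi_m\,dx=0.
\]
It is not zero, since $e_{s,\omega}\notin L^2$. Choose $b$ with $\int b\,u\psi_m\,dx\ne0$. Let $\mu(\eps)$, $\psi(\eps)$ be the perturbed eigenvalue and eigenfunction, which are analytic in $\eps$. Formula \eqref{recip} for the unperturbed operator gives
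\[
\psi(\eps)^\infty(\omega)=\int u\,\big((\mu(\eps)-\mu_m)\alpha-\eps s^2b\big)\psi(\eps)\,dx=-\eps s^2\int b\,u\psi_m\,dx+O(\eps^2).
\]
So the perturbed medium is in $\mathcal O_m$ for small $\eps\ne0$. This concludes the proof of Theorem~\ref{thm3}. \qed

\section{Waves of large amplitude. Proof of Theorem \ref{thm4}}

In Section~\ref{sec_static}, the static pressure appeared as a power series parameter. We now realize it by an exact smooth solution of \eqref{WF}. Fix $\lambda\in I$ and a smooth monotone $f$ with $f=0$ on $(-\infty,-2]$ and $f=\lambda$ on $[-1,\infty)$.

\begin{lemma}\label{lem_slow}
Let $T>0$. For small $h>0$, equation \eqref{WF} has a smooth solution for $t\le T$ with incident wave $p^0=f(h(t-x\cdot\omega))$. It takes values in $I$ on $\overline B$, and $p\to\lambda$ in $C^2([-T,T]\times\overline B)$ as $h\to0$.
\end{lemma}

\begin{proof}
Set $w=p-p^0$, $b=\p_pF(x,p)$ and $k=n+4$. We have $w=0$ for $t\le-2/h-R$, so the relevant time interval has length $O(1/h)$. For $0\le j\le k-1$,
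\begin{equation}\label{wj}
b\,\p_t^{j+2}w-\Delta\p_t^jw=G_j.
\end{equation}
Here $G_j$ is supported in $\overline B$. It is the sum of $(1-b)\p_t^{j+2}p^0=O(h^{j+2})$ and of constant multiples of
\begin{equation}\label{terms}
(\p_p^lF)(x,p)\,\p_t^{i_1}p\cdots\p_t^{i_l}p,\qquad l\ge2,\quad i_\nu\ge1,\quad i_1+\dots+i_l=j+2.
\end{equation}
Assume that up to some time,
\begin{equation}\label{boot}
\|w\|_{H^k(B)}\le h^{1/4},\qquad\|\p_t^jw\|_{H^{k-j}(B)}\le h,\quad1\le j\le k.
\end{equation}
Then $p$ stays in a fixed compact subset of $I$ on $\overline B$, the function $b$ is bounded above and below by positive constants, and $|\p_tb|\le Ch$. Also $\|\p_t^ip\|_{H^{k-i}(B)}\le Ch$ for $1\le i\le k$. By the product rule in Sobolev spaces,
\begin{equation}\label{Gj}
\|G_j\|_{H^{k-2-j}}\le Ch^2,\qquad0\le j\le k-2.
\end{equation}

Let $E_j=\|\p_t^{j+1}w\|+\|\nabla\p_t^jw\|$ and $E=E_1+\dots+E_{k-1}$. For $j\ge1$ there is a better bound on $G_j$ in $L^2$. In \eqref{terms}, all factors except one of the highest order are $O(h)$ in $L^\infty(B)$. Terms with $l\ge3$ are therefore $O(h^3)$ in $L^2$. If $l=2$, the highest order is some $i$ with $2\le i\le k$, and $\|\p_t^ip\|_{L^2(B)}\le Ch^2+E$. Thus
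\[
\|G_j\|\le Ch(h^2+E),\qquad1\le j\le k-1.
\]
The energy estimate for \eqref{wj} and Gronwall's inequality, over a time $O(1/h)$, give $E_0\le Ch$ and $E\le Ch^2$. Now use \eqref{wj}, \eqref{Gj} and elliptic regularity for $j=k-2,\dots,0$, in this order. We get
\[
\|\p_t^jw\|_{H^{k-j}}\le Ch^2\ \ (2\le j\le k),\qquad\|\nabla\p_tw\|_{H^{k-2}}\le Ch^2,\qquad\|\nabla w\|_{H^{k-1}}\le Ch.
\]
By \eqref{loc}, $\|\p_tw\|_{L^2(B)}\le Ch^{3/2}$. Integrating in time, $\|w\|_{L^2(B)}\le Ch^{1/2}$. For small $h$, these bounds improve \eqref{boot} strictly. They also control $(w,\p_tw)$ in $H^k\times H^{k-1}$, since $\|w\|\le\int E_0\,dt\le C$. By local existence and continuation \cite[Ch.~VI]{Hor}, the solution exists and \eqref{boot} holds for $t\le T$. Finally, $p^0=\lambda$ on $[-T,T]\times\overline B$ for small $h$, and the convergence follows from \eqref{boot} and the Sobolev embedding.
\end{proof}

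\begin{proof}[Proof of Theorem \ref{thm4}]
Let $g\in C_0^\infty(\R)$, and take $T$ so large that $g(t-x\cdot\theta)=0$ on $\overline B$ for $t\le-T$. For fixed small $h$, add $\eta g(t-x\cdot\theta)$ to the incident wave of Lemma~\ref{lem_slow}. For small $\eta$ the solution still exists for $t\le T$, with values in $I$ on $\overline B$. Its derivative $v$ with respect to $\eta$ at $\eta=0$ solves
\[
\p_t^2\big(\p_pF(x,p)\,v\big)=\Delta v,\qquad v=g(t-x\cdot\theta)\quad\text{for }t\le-T.
\]
As $h\to0$, the coefficient converges in $C^2([-T,T]\times\R^n)$ to $\p_pF(x,\lambda)$. By the energy estimate, $v$ converges in $L^2_{\rm loc}$ to the solution of
\[
\p_pF(x,\lambda)\,\p_t^2v=\Delta v
\]
with the same incident wave. So the solutions of these linear equations for $F_1$ and $F_2$ agree on $\R\times V$, for all $g$ and $\theta$.

As in Section~\ref{sec_exp}, we may take $g(\tau)=e^{s\tau}$. By Lemma~\ref{lem_far}(a), the amplitudes $a_{s,0}$ corresponding to $\kappa=\p_pF_i(\cdot,\lambda)$, $\gamma=1$, agree for $i=1,2$ and all $s>0$. They continue to $s=-\ii k$ as in Section~\ref{sec_spec}, where they give the kernel of $S-\mathrm{Id}$, up to a constant and a reflection. By (S2), $\p_pF_1(\cdot,\lambda)=\p_pF_2(\cdot,\lambda)$. Since $\lambda\in I$ is arbitrary and $F_i(x,0)=0$, the theorem follows.
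\end{proof}

\end{document}
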